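\documentclass[12pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A short proof of the moving-target\\ Duffin--Schaeffer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Hauke and Ram\'irez that the inhomogeneous Duffin--Schaeffer conjecture holds in every dimension $m\geq 3$, for any approximation function $\psi$ and any moving target. We count solutions with multiplicity and bound the variance of this count using the Chinese remainder theorem and Minkowski's inequality. The argument needs no sieve theorem, anatomy of integers, equidistribution result or refined Borel--Cantelli lemma, and it treats large and small values of $\psi$ alike. It also yields an asymptotic formula for the number of solutions.
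\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a dimension $m\in\NN$, a function $\psi:\NN\to[0,\infty)$ and a sequence of targets $\y=(\y_q)_{q\in\NN}$ in $\RR^m$. For $\x\in[0,1]^m$, consider the pairs $(\ba,q)\in\ZZ^m\times\NN$ satisfying
\begin{equation}\label{eq:problem}
|q\x-\ba-\y_q|<\psi(q),\qquad \gcd(a_1,q)=\dots=\gcd(a_m,q)=1,
\end{equation}
where $|\cdot|$ is the maximum norm. We write $W_m'(\y,\psi)$ for the set of $\x$ admitting infinitely many such pairs. Each $q$ occurs in only finitely many pairs, so it is equivalent to ask for infinitely many denominators. Lebesgue measure on $\RR^m$ is denoted by $\lambda_m$, and $\lambda=\lambda_1$.

In the homogeneous case $\y=\mathbf 0$, the set $W_m'(\y,\psi)$ is null or full according as $\sum(\varphi(q)\psi(q)/q)^m$ converges or diverges. For $m=1$ this was conjectured by Duffin and Schaeffer~\cite[1941]{DS} and proved by Koukoulopoulos and Maynard~\cite[2020]{KM}. For $m\geq2$ it was conjectured by Sprind\v{z}uk and proved by Pollington and Vaughan~\cite[1990]{PV}.

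For other targets the answer depends on the dimension. Hauke and Ram\'irez~\cite[2024]{HR} showed that the criterion can fail for a moving target when $m=1$. It is now known to fail there for every fixed nonzero rational target as well; see He and Liao~\cite[2026]{HL}, who also report a counterexample announced earlier by Pollington. From dimension three onwards, the main result of~\cite{HR} says that the criterion is always valid.

\begin{thm}[{Hauke--Ram\'irez~\cite[Theorem~1]{HR}}]\label{thm:main}
Suppose that $m\geq3$. For every $\psi:\NN\to[0,\infty)$ and every sequence $\y=(\y_q)_{q\in\NN}$ in $\RR^m$,
\[
\lambda_m\big(W_m'(\y,\psi)\big)=
\begin{cases}
0&\text{if }\ \sum_{q=1}^\infty\big(\varphi(q)\psi(q)/q\big)^m<\infty,\\[1mm]
1&\text{if }\ \sum_{q=1}^\infty\big(\varphi(q)\psi(q)/q\big)^m=\infty.
\end{cases}
\]
\end{thm}

The proof in~\cite{HR} is the only earlier one that we know of. It first modifies $\psi$, then separates the cases $\psi\leq 1/2$ and $\psi>1/2$, and it rests on four substantial inputs:
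\begin{enumerate}
\item[(i)] the fundamental lemma of sieve theory;
\item[(ii)] a mean value estimate of Pollington and Vaughan, which depends on a lemma of Erd\H{o}s on the anatomy of integers (see~\cite[Lemma~2.6 and Appendix~B]{HR});
\item[(iii)] a full-measure Borel--Cantelli lemma of Beresnevich, Hauke and Velani~\cite[Theorem~5]{BHV};
\item[(iv)] a result on the size and equidistribution of the approximation sets that allows large $\psi$~\cite[Proposition~2]{BHV}.
\end{enumerate}
In this note we prove Theorem~\ref{thm:main} from first principles, with none of these inputs and no reduction or case distinction on $\psi$. The whole proof is contained in Sections~\ref{sec:overlap} and~\ref{sec:finish}.

\subsection{Consequences and remarks}

\subsubsection*{The number of solutions}

Let $N_Q(\x)$ be the number of solutions $(\ba,q)$ of~\eqref{eq:problem} with $q\leq Q$, and put
\begin{equation}\label{eq:Psi}
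\mu_q:=\frac{2\varphi(q)\psi(q)}{q},\qquad \Psi(Q):=\sum_{q\leq Q}\mu_q^m.
\end{equation}
Because our proof bounds the variance of $N_Q$, a few more lines give a quantitative statement.

\begin{thm}\label{thm:count}
In the divergence case of Theorem~\ref{thm:main}, almost every $\x\in[0,1]^m$ satisfies
\[
N_Q(\x)=\Psi(Q)+O\big(\Psi(Q)^{1-\frac1{4m}}\big)\qquad(Q\to\infty),
\]
where the implied constant may depend on $\x$.
\end{thm}

We have not tried to optimise the exponent. For $\y=\mathbf 0$ and $\psi\leq1/2$, the better exponent $1/2+\eps$ is due to Koukoulopoulos, Maynard and Yang~\cite[2024]{KMY} when $m=1$ and to O'Reilly~\cite[2026]{OR} when $m\geq2$.

\subsubsection*{Dimension two}

Our argument does not reach the case $m=2$, which is~\cite[Conjecture~1]{HR} and, to our knowledge, is still open. The obstruction is identified in the remark after Lemma~\ref{lem:gcd}. The related problem with a fixed target and no coprimality condition was recently solved in dimension two by Allen, Hauke-Treuer and Ram\'irez~\cite[2026]{AHR}.

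\section{Proof of Theorem~\ref{thm:main}}

\subsection{Proof strategy and earlier ideas}

Throughout, $\omega(n)$ is the number of distinct prime factors of $n$. For two denominators $q,r$ we always write
\[
d=\gcd(q,r),\qquad q=ds,\qquad r=dt.
\]

As in~\cite{HR}, we use a second moment and estimate overlaps one coordinate at a time. The estimate in~\cite[Lemma~2.1]{HR} has an error term $O(\varphi(d)\psi(q)/q)$, but its main term exceeds the expected value $\mu_q\mu_r$ by an Euler product and a constant factor. Input~(ii) is needed to average out the product. The constant then leaves one with positive measure only, and (iii) and (iv) serve to obtain full measure.

We instead keep the main term exact and accept an extra factor $2^{\omega(st)}$ in the error term. This factor depends only on the ratio $r/q=t/s$. It is harmless for $m\geq3$, because the resulting gcd sum converges with a power of $s$ to spare. Minkowski's inequality then carries the exact main term to dimension $m$, and full measure follows directly. Since we work with counting functions in place of sets, it does not matter whether intervals with the same denominator overlap, and so the size of $\psi$ plays no role.

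The individual ingredients have precedents. Identity~\eqref{eq:local} below is an operator form of the count of differences $a/q-b/r$ in~\cite[Section~3]{PV}. A homogeneous overlap bound with sharp leading constant and an error of $2^\omega$ type appears in~\cite[Lemma~5.1]{KMY}. The diagonal case of Lemma~\ref{lem:overlap} is essentially the bound of Hausman and Shapiro~\cite{HS} for the variance of the number of reduced residues in an interval. Counting with multiplicity is used, for instance, in~\cite{FH} and in~\cite[proof of Lemma~2.1]{TZ}. Finally, Lemma~\ref{lem:gcd} is a weighted form of~\cite[Lemma~2.7]{HR}, and similar gcd sums occur without the coprimality condition in~\cite{AR,Yu}. What we add is the observation that the elementary estimate of Lemma~\ref{lem:overlap} already suffices for the whole theorem. None of the results just mentioned is assumed.

\subsection{The overlap estimate}\label{sec:overlap}

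For $q\in\NN$ and a bounded interval $I\subset\RR$, define the $1$-periodic function
\[
f_{q,I}(x):=\#\big\{a\in\ZZ:\ \gcd(a,q)=1,\ x-a/q\in I\big\}.
\]
On $1$-periodic functions $g$, define the commuting operators
\[
S_ng(x):=\sum_{a \bmod n}g\Big(x+\frac an\Big),\qquad
R_ng(x):=\sum_{\substack{a\bmod n\\ \gcd(a,n)=1}}g\Big(x+\frac an\Big).
\]
Sorting the integers $a$ by their class modulo $q$, we find for bounded measurable $1$-periodic $g$ that
\begin{equation}\label{eq:unfold}
\int_0^1f_{q,I}\,g
=\sum_{\substack{1\leq a\leq q\\ \gcd(a,q)=1}}\int_{\RR}\mathbf 1_I\Big(x-\frac aq\Big)g(x)\,dx
=\int_I R_qg.
\end{equation}
In particular, $\int_0^1f_{q,I}=\varphi(q)\lambda(I)$.

\begin{lem}[Overlaps with exact main term]\label{lem:overlap}
For all $q,r\in\NN$, equal or not, and all bounded intervals $I,J\subset\RR$,
\[
\left|\int_0^1f_{q,I}\,f_{r,J}-\varphi(q)\varphi(r)\lambda(I)\lambda(J)\right|\leq 2^{\omega(st)}\varphi(d)\lambda(I).
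\]
\end{lem}

\begin{proof}
We expand $R_qR_r$ in terms of the operators $S_n$. By the Chinese remainder theorem, $S_{nn'}=S_nS_{n'}$ and $R_{nn'}=R_nR_{n'}$ for coprime $n,n'$, so we may work one prime at a time.

Let $p\mid qr$, and let $j\leq k$ be the exponents of $p$ in $q$ and $r$, arranged in increasing order. Then $k\geq1$ and $R_{p^k}=S_{p^k}-S_{p^{k-1}}$. Whenever $n\mid n'$, the function $S_{n'}g$ has period $1/n$, so that $R_nS_{n'}=\varphi(n)S_{n'}$ and $S_nS_{n'}=nS_{n'}$. Hence
\begin{equation}\label{eq:local}
R_{p^j}R_{p^k}=
\begin{cases}
\varphi(p^j)\,S_{p^k}-\varphi(p^j)\,S_{p^{k-1}}&\text{if }j<k,\\[1mm]
(p^k-2p^{k-1})\,S_{p^k}+p^{k-1}S_{p^{k-1}}&\text{if }j=k.
\end{cases}
\end{equation}
The first case occurs exactly when $p\mid st$, and there the absolute values of the coefficients add up to $2\varphi(p^j)$. In the second case both coefficients are non-negative, and they add up to $\varphi(p^j)$. Multiplying over all $p\mid qr$ gives a finite expansion
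\[
R_qR_r=\sum_n c_nS_n,\qquad \sum_n|c_n|=2^{\omega(st)}\varphi(d).
\]
Applying it to the constant function $1$ shows that $\sum_n nc_n=\varphi(q)\varphi(r)$.

Now apply the expansion to $f_{1,J}$, noting that $R_rf_{1,J}=f_{r,J}$. The value $S_nf_{1,J}(x)$ is the number of integers in the interval $n(x-J)$, so it differs from $n\lambda(J)$ by at most $1$. Thus, for every $x$,
\[
\big|R_qf_{r,J}(x)-\varphi(q)\varphi(r)\lambda(J)\big|
=\Big|\sum_n c_n\big(S_nf_{1,J}(x)-n\lambda(J)\big)\Big|
\leq2^{\omega(st)}\varphi(d).
\]
Integrating over $x\in I$ and using~\eqref{eq:unfold} with $g=f_{r,J}$ proves the lemma.
\end{proof}

\subsection{Completing the proof}\label{sec:finish}

The hypothesis $m\geq3$ enters only through the following bound.

\begin{lem}\label{lem:gcd}
Put $\eps(q,r):=2^{\omega(st)}\varphi(d)/\varphi(q)$. If $m\geq3$, then $\sum_{r\leq q}\eps(q,r)^m\ll_m1$ uniformly in $q$.
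\end{lem}

\begin{proof}
The product formula for $\varphi$ gives $\varphi(q)\geq\varphi(d)\varphi(s)\geq\varphi(d)\,s\,2^{-\omega(s)}$. Also $4^{\omega(n)}\ll n^{1/8}$, since $4\leq p^{1/8}$ for all but finitely many primes $p$. For $r\leq q$ we have $t\leq s$, and so
\[
\eps(q,r)\leq\frac{4^{\omega(st)}}{s}\ll\frac{(st)^{1/8}}{s}\leq s^{-3/4}.
\]
Given $q$ and $s$, there are at most $s$ choices for $r=qt/s$. The sum is therefore
\[
\ll_m\sum_{s=1}^\infty s^{1-3m/4}\leq\sum_{s=1}^\infty s^{-5/4}<\infty.\qedhere
\]
\end{proof}

\begin{rem}
The lemma is false for $m=2$. Indeed $\eps(q,r)\geq1/s$, so the sum is then at least $\sum_{s\mid q}\varphi(s)/s^2$, which is unbounded in $q$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall the notation~\eqref{eq:Psi}. Integrals without a specified domain are over $[0,1]^m$. Write $\y_q=(y_{q,1},\dots,y_{q,m})$, and let $I_{q,i}$ be the open interval with centre $y_{q,i}/q$ and radius $\psi(q)/q$, which is empty if $\psi(q)=0$. The number of solutions of~\eqref{eq:problem} with denominator $q$ is
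\[
F_q(\x):=\prod_{i=1}^m f_{q,I_{q,i}}(x_i).
\]
Each factor has mean $\varphi(q)\lambda(I_{q,i})=\mu_q$, so $N_Q=\sum_{q\leq Q}F_q$ satisfies $\int N_Q=\Psi(Q)$. If $\Psi$ is bounded, then $\sum_qF_q$ is integrable and hence finite almost everywhere. This proves the convergence case.

Suppose now that $\Psi(Q)\to\infty$. For $r\leq q$ put $E_{q,r}=E_{r,q}:=\mu_q\,\eps(q,r)$. Lemma~\ref{lem:overlap}, applied in each coordinate, gives
\[
\int F_qF_r\leq(\mu_q\mu_r+E_{q,r})^m
\]
for $r\leq q$, and hence for all $q,r$ by symmetry. By Lemma~\ref{lem:gcd}, there is a constant $C=C(m)>0$ such that
\[
\sum_{q,r\leq Q}E_{q,r}^m\leq2\sum_{q\leq Q}\mu_q^m\sum_{r\leq q}\eps(q,r)^m\leq C^m\,\Psi(Q).
\]
Minkowski's inequality for the sum over pairs $(q,r)$ now yields
\[
\Big(\int N_Q^2\Big)^{1/m}
\leq\Big(\sum_{q,r\leq Q}(\mu_q\mu_r+E_{q,r})^m\Big)^{1/m}
\leq\Psi(Q)^{2/m}+C\,\Psi(Q)^{1/m}.
\]
Consequently, once $\Psi(Q)\geq1$,
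\begin{equation}\label{eq:variance}
\int\Big(\frac{N_Q}{\Psi(Q)}-1\Big)^2
=\frac{\int N_Q^2}{\Psi(Q)^2}-1
\leq\big(1+C\,\Psi(Q)^{-1/m}\big)^m-1
\ll_m\Psi(Q)^{-1/m}.
\end{equation}
If $\x\notin W_m'(\y,\psi)$, then $N_Q(\x)$ is bounded in $Q$, so the integrand on the left tends to $1$ at $\x$. By Fatou's lemma,
\[
\lambda_m\big([0,1]^m\setminus W_m'(\y,\psi)\big)
\leq\liminf_{Q\to\infty}\int\Big(\frac{N_Q}{\Psi(Q)}-1\Big)^2=0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:count}}

We combine~\eqref{eq:variance} with the standard subsequence argument (compare~\cite[Chapter~1]{Harman}). For $k\in\NN$, the set
\[
B_k:=\big\{Q\in\NN:\ k^{4m}\leq\Psi(Q)<(k+1)^{4m}\big\}
\]
is finite. When it is non-empty, let $Q_k^-$ and $Q_k^+$ be its least and greatest elements. By~\eqref{eq:variance}, for either choice of sign,
\[
\int\sum_{k:\,B_k\neq\emptyset}k^2\Big(\frac{N_{Q_k^\pm}}{\Psi(Q_k^\pm)}-1\Big)^2\ll_m\sum_{k=1}^\infty k^{-2}<\infty.
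\]
For almost every $\x$ the terms of the series under the integral are therefore bounded, and so
\[
N_{Q_k^\pm}(\x)=\Psi(Q_k^\pm)\big(1+O(1/k)\big)=k^{4m}+O(k^{4m-1}).
\]
Since $N_Q(\x)$ is non-decreasing in $Q$, it equals $k^{4m}+O(k^{4m-1})$ for every $Q\in B_k$, and so does $\Psi(Q)$. Their difference is thus $O(k^{4m-1})=O\big(\Psi(Q)^{1-\frac1{4m}}\big)$. Every sufficiently large $Q$ lies in some $B_k$, which completes the proof.\qed

\end{document}
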